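\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\title{Factoriality of nodal threefolds by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{The ground field is $\mathbb{C}$. A projective variety is
nodal if it has no singularities other than ordinary double points
(nodes).}

\begin{document}

\begin{abstract}
We give a short proof of Cheltsov's theorem on the factoriality of
nodal complete intersections in $\mathbb{P}^{5}$ and of nodal double
covers of smooth hypersurfaces in $\mathbb{P}^{4}$. It rests on an
induction whose only tool is the vanishing of a determinant, and it
removes the denominators $5$ and $4$ from Cheltsov's bounds on the
number of nodes.
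\end{abstract}

\maketitle

\section{Introduction.}
\label{section:introduction}

We call a normal variety factorial when all its Weil divisors are
Cartier, and $\mathbb{Q}$-factorial when each of them has a nonzero
multiple that is Cartier. These conditions matter in birational
geometry. For instance, a factorial nodal quartic threefold is never
rational (see \cite{Me04}), while a general determinantal quartic is
nodal and rational. For nodal threefolds, factoriality depends on
the number and the position of the nodes.

\begin{example}
\label{example:plane}
Take general forms $f_{0}$ and $f_{1}$ of degree $n-1\geqslant 1$ on
$\mathbb{P}^{4}$. The hypersurface $x_{0}f_{0}+x_{1}f_{1}=0$ has
$(n-1)^{2}$ nodes. They lie on the plane $x_{0}=x_{1}=0$, which is a
Weil divisor on this hypersurface but not a Cartier divisor.
\end{example}

The following result is the main theorem of \cite{Ch06}.

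\begin{theorem}[Cheltsov]
\label{theorem:Cheltsov}
A nodal threefold $X$ is $\mathbb{Q}$-factorial in each of the
following cases:
\begin{itemize}
\item $X=F\cap G\subset\mathbb{P}^{5}$ is a complete intersection,
$\deg F=n\geqslant k=\deg G$, the hypersurface $G$ is smooth, and
$|\mathrm{Sing}(X)|\leqslant(n+k-2)(n-1)/5$;
\item $X$ is a double cover of a smooth hypersurface
$F\subset\mathbb{P}^{4}$ of degree $n\geqslant 2$, its branch surface
$S$ is the intersection of $F$ with a hypersurface of degree
$2r\geqslant n$, and $|\mathrm{Sing}(S)|\leqslant(2r+n-2)r/4$.
\end{itemize}
\end{theorem}

By a classical criterion, it suffices to show that the nodes impose
independent conditions on forms of a certain degree. In \cite{Ch06}
this is done by projecting the nodes to a plane and dividing them
into groups, which are treated with the Shokurov vanishing theorem
and with a base point freeness theorem of Bese \cite{Be83}.
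Refinements of this method give the sharp bounds for double covers
of $\mathbb{P}^{3}$ and for hypersurfaces in $\mathbb{P}^{4}$ (see
\cite{Ch09}, \cite{Ch10}). They also give Kosta's bound
$|\mathrm{Sing}(X)|<(n+k-2)(n-1)$ in the first case of
Theorem~\ref{theorem:Cheltsov} (see \cite{Ko09}), and the bound
$(2r+n-2)r/2$ in the second case when $r\geqslant n+7$ (see
\cite{Ch09}).

The simplest earlier approach known to us, and the closest to ours,
is that of Kloosterman \cite{Kl22}, who adapted Green's proof of the
explicit Noether--Lefschetz theorem \cite{Gr88}. He attaches a graded
Artinian Gorenstein ring to the nodes, and estimates its Hilbert
function by Macaulay's growth theorem and Gotzmann's persistence
theorem. Hypersurfaces and double covers of $\mathbb{P}^{3}$ are
treated in \cite{Kl22}. A more elaborate argument in \cite{Kl15}
improves Kosta's bound for complete intersections without so-called
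induced defect. The necessary bound on the number of points would
also follow from the much stronger Eisenbud--Green--Harris conjecture
(see \cite{EGH96}), a proof of which is announced in \cite{OA26}.

We use none of these results. We prove the following statement.

\begin{theorem}
\label{theorem:main}
A nodal threefold $X$ is factorial in each of the following cases:
\begin{itemize}
\item $X=F\cap G\subset\mathbb{P}^{5}$ is a complete intersection,
$\deg F=n\geqslant 2$, the hypersurface $G$ is smooth of degree $k$,
and $|\mathrm{Sing}(X)|<(n+k-2)(n-1)$;
\item $X$ is a double cover of a smooth hypersurface
$F\subset\mathbb{P}^{4}$ of degree $n$, its branch surface $S$ is the
intersection of $F$ with a hypersurface of degree $2r$, and
$|\mathrm{Sing}(S)|<(2r+n-2)r$.
\end{itemize}
\end{theorem}

This implies Theorem~\ref{theorem:Cheltsov}, since in the one
remaining case $n=k=1$ we have $X\cong\mathbb{P}^{3}$. Our
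contribution is the proof rather than the bounds: the first bound is
Kosta's, and the second can also be obtained by Kloosterman's method.

We keep Kloosterman's reduction to a Gorenstein ring, but replace
the theorems of Macaulay and Gotzmann by one observation. The Hilbert
function of the ring is symmetric, so it fails to decrease somewhere
past the middle. There, multiplication by a suitable nonzero linear
form is not surjective, because a determinant has a zero. Dividing by
the annihilator of this form gives the estimate by induction (see
Lemma~\ref{lemma:rank}).

All the work on independence of conditions is in
Section~\ref{section:linear-forms}, and the two cases of
Theorem~\ref{theorem:main} follow by substituting degrees. To keep
the paper self-contained, we also prove the classical criterion in
Section~\ref{section:preliminaries}.

\section{Preliminaries.}
\label{section:preliminaries}

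A finite set $\Sigma$ imposes independent conditions on a space of
sections of a line bundle if, for each $P\in\Sigma$, some section in
this space is nonzero at $P$ and zero on $\Sigma\setminus P$.

Criteria of the following kind are due to Clemens, Schoen, Werner,
Dimca and Cynk (see \cite{Cl83}, \cite{Sch85}, \cite{We87},
\cite{Di90}, \cite{Cy01}). We need only one implication, which holds
without ampleness or cohomological assumptions. We prove it by
Griffiths' method of integrating over tubes (see \cite{Gri69}).

\begin{proposition}
\label{proposition:criterion}
Let $X$ be a nodal threefold in a smooth quasi-projective fourfold
$W$. If $\Sigma=\mathrm{Sing}(X)$ imposes independent conditions on
$H^{0}(\mathcal{O}_{W}(K_{W}+2X))$, then $X$ is factorial.
\end{proposition}

\begin{proof}
At each $P\in\Sigma$ choose analytic coordinates
$(x,y)\in\mathbb{C}^{2}\times\mathbb{C}^{2}$ on $W$ in which $X$ is
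the zero set of $q=x_{1}y_{1}+x_{2}y_{2}$. Recall that the local
analytic class group of a node is generated by the plane
$\Pi_{P}=\{y=0\}$. So a Weil divisor $D$ on $X$ is linearly
equivalent near $P$ to $a_{P}\Pi_{P}$ for some integer $a_{P}$, and
we have to show that every $a_{P}$ is zero. For small $\epsilon>0$,
put
$$
\sigma_{P}=\big\{(x,0):\ \|x\|=\epsilon\big\},\qquad
\tau_{P}=\big\{(x,t\bar{x}):\ \|x\|=\epsilon,\ |t|=1\big\}.
$$

Remove from $X$ the open balls of radius $\epsilon$ about the nodes.
We get a compact oriented $6$-manifold $M$, whose boundary meets
$\Pi_{P}$ transversally in the sphere $\sigma_{P}$. The class
$c_{1}(\mathcal{O}_{X}(D)|_{M})$ is Poincar\'e dual to a class in
$H_{4}(M,\partial M)$. The boundary of the latter is dual to
$c_{1}(\mathcal{O}_{X}(D)|_{\partial M})$, so it equals
$\sum a_{P}[\sigma_{P}]$ when the spheres are suitably oriented. Thus
$\sum a_{P}[\sigma_{P}]=0$ in $H_{3}(X\setminus\Sigma)$.

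The tube map $H_{3}(X\setminus\Sigma)\to H_{4}(W\setminus X)$
replaces each point of a cycle by the boundary of a disc transversal
to $X$. It sends $[\sigma_{P}]$ to $[\tau_{P}]$, because
$q(x,t\bar{x})=t\epsilon^{2}$ for $\|x\|=\epsilon$ and
$|t|\leqslant 1$. A section $\omega$ of $\mathcal{O}_{W}(K_{W}+2X)$
is a holomorphic, hence closed, $4$-form on $W\setminus X$. Therefore
\begin{equation}
\label{equation:periods}
\sum_{P\in\Sigma}a_{P}\int_{\tau_{P}}\omega=0.
\end{equation}

Near $P$ write $\omega=u_{P}\,\omega_{0}$, where $u_{P}$ is
holomorphic and
$\omega_{0}=q^{-2}dx_{1}\wedge dx_{2}\wedge dy_{1}\wedge dy_{2}$.
Scaling all four coordinates by a number $\theta$ with $|\theta|=1$
preserves $\omega_{0}$ and the cycle $\tau_{P}$, and multiplies the
degree $j$ part of the Taylor series of $u_{P}$ by $\theta^{j}$. So
only the constant term contributes to the integral, and substituting
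$y=t\bar{x}$ gives
$$
\int_{\tau_{P}}\omega=\pm\frac{u_{P}(0)}{\epsilon^{4}}
\int_{|t|=1}\frac{dt}{t}\int_{\|x\|=\epsilon}
\big(\bar{x}_{1}d\bar{x}_{2}-\bar{x}_{2}d\bar{x}_{1}\big)\wedge
dx_{1}\wedge dx_{2}.
$$
By Stokes' theorem, the last integral is a nonzero multiple of the
volume of a ball. Hence $\int_{\tau_{P}}\omega=0$ exactly when the
section $\omega$ vanishes at $P$. Applying \eqref{equation:periods}
to a section that vanishes on $\Sigma\setminus P$ but not at $P$, we
get $a_{P}=0$.
\end{proof}

As in \cite{Ch06}, all we need to know about the position of the
nodes is the degree of their equations.

\begin{lemma}
\label{lemma:equations}
Let $Y\subset\mathbb{P}^{N}$ be a complete intersection $f=g=0$,
where $f$ and $g$ have degrees $a$ and $b$ with $a+b\geqslant 3$.
Then $\mathrm{Sing}(Y)$ is the set of common zeros of some forms of
degree $a+b-2$.
\end{lemma}

\begin{proof}
Forms of degree at most $a+b-2$ suffice, since we can multiply them
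by all monomials of the complementary degree. If $a,b\geqslant 2$,
take $f$, $g$ and the $2\times 2$ minors of their Jacobian matrix.
Otherwise we may assume that $g=x_{0}$ and that $f$ does not involve
$x_{0}$. By Euler's formula, we can then take $x_{0}$ and the partial
derivatives of $f$.
\end{proof}

\section{Special linear forms.}
\label{section:linear-forms}

Put $R=\mathbb{C}[x_{1},\ldots,x_{N}]$, and let $R_{i}$ be the space
of forms of degree $i$. For a linear map
$\phi\colon R_{e}\to\mathbb{C}$ and $0\leqslant i\leqslant e$, let
$h_{\phi}(i)$ be the rank of the pairing
$$
R_{i}\times R_{e-i}\to\mathbb{C},\qquad (u,v)\mapsto\phi(uv).
$$
Clearly $h_{\phi}(i)=h_{\phi}(e-i)$.

The induction below passes from $\phi$ to $u\mapsto\phi(\ell u)$,
where $\ell$ is a linear form. With a general $\ell$, this is a
standard step in the study of Gorenstein rings (see, for example,
\cite{MNZ}). Here it is essential to take a special $\ell$.

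\begin{lemma}
\label{lemma:rank}
Let $J\subset R$ be an ideal generated by forms of degree
$m\geqslant 1$ with no common zero in $\mathbb{P}^{N-1}$. Let
$\phi\colon R_{e}\to\mathbb{C}$ be a nonzero linear map that vanishes
on $J_{e}$. Then
$$
h_{\phi}(i)\geqslant\min\big\{i+1,\ e-i+1,\ e-m+2\big\}
\qquad\text{for } 0\leqslant i\leqslant e.
$$
\end{lemma}

\begin{proof}
Put $I_{j}=\{u\in R_{j}:\phi(uR_{e-j})=0\}$ for $j\leqslant e$, and
$I_{j}=R_{j}$ for $j>e$. Then $I=\bigoplus I_{j}$ is an ideal that
contains $J$. The graded ring $A=R/I$ is generated by $A_{1}$, and
$\dim A_{j}=h_{\phi}(j)\geqslant 1$ for $0\leqslant j\leqslant e$,
because $\phi\ne 0$. This proves the claim when $e<m$ or $i=0$. We
argue by induction on $e$, and by symmetry we may assume that
$e\geqslant m$ and $1\leqslant i\leqslant e/2$.

We have $\dim A_{1}\geqslant 2$. Otherwise $x_{2},\ldots,x_{N}\in I$
after a linear change of coordinates. Some form in $J_{m}$ is nonzero
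at $(1:0:\cdots:0)$, so $x_{1}^{m}\in I$ as well. Then $A_{m}=0$,
which is impossible for $m\leqslant e$.

Since $h_{\phi}(i-1)=h_{\phi}(e-i+1)$, there is an integer $j$ with
$i\leqslant j\leqslant e-i+1$ and
$\dim A_{j-1}\leqslant\dim A_{j}$. Choose a nonzero $\ell\in A_{1}$
for which the multiplication map
$$
\ell\colon A_{j-1}\to A_{j}
$$
is not surjective. If the two dimensions differ, any nonzero $\ell$
will do. If they agree, the determinant of this map is a homogeneous
polynomial of degree $\dim A_{j}\geqslant 1$ in $\ell$, and it has a
nontrivial zero because $\dim A_{1}\geqslant 2$. It follows that
$\ell A_{i-1}\ne A_{i}$, since otherwise multiplying by $A_{j-i}$
would give $\ell A_{j-1}=A_{j}$.

Lift $\ell$ to $R_{1}$ and define $\psi\colon R_{e-1}\to\mathbb{C}$
by $\psi(u)=\phi(\ell u)$. Then $\psi$ vanishes on $J_{e-1}$, and
$\psi\ne 0$ because $\ell\notin I$. A form $u\in R_{i-1}$ satisfies
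$\psi(uR_{e-i})=0$ exactly when $\ell u\in I_{i}$, so
$h_{\psi}(i-1)=\dim\ell A_{i-1}$. By induction,
$$
h_{\phi}(i)\geqslant 1+h_{\psi}(i-1)\geqslant
1+\min\big\{i,\ e-i+1,\ e-m+1\big\},
$$
which gives the required inequality.
\end{proof}

Summing these ranks, as in \cite{Kl22}, we obtain a statement about
points.

\begin{theorem}
\label{theorem:points}
Let $m\geqslant s\geqslant 1$ be integers, and let
$\Sigma\subset\mathbb{P}^{N}$ be the set of common zeros of some
forms of degree $m$. If $|\Sigma|<ms$, then $\Sigma$ imposes
independent conditions on forms of degree $m+s-3$.
\end{theorem}

\begin{proof}
Choose coordinates such that the hyperplane $x_{0}=0$ misses
$\Sigma$, and view $R$ as the ring of functions on the chart
$x_{0}=1$. Let $f_{\alpha}(x_{0},x)$ be the forms of degree $m$ that
cut out $\Sigma$. The forms $f_{\alpha}(0,x)$ have no common zero in
$\mathbb{P}^{N-1}$. Let $J\subset R$ be the ideal they generate.

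Suppose that the conditions are dependent. Then there are numbers
$c_{P}$, not all zero, such that the linear map
$$
\lambda\colon R\to\mathbb{C},\qquad
\lambda(u)=\sum_{P\in\Sigma}c_{P}u(P),
$$
kills all polynomials of degree at most $m+s-3$. By interpolation,
$\lambda\ne 0$. Let $e$ be the least integer for which
$\phi=\lambda|_{R_{e}}$ is nonzero. Then $e\geqslant m+s-2$.

For $v\in R_{e-m}$, the polynomial $vf_{\alpha}(1,x)$ vanishes on
$\Sigma$ and differs from $vf_{\alpha}(0,x)$ by terms of degree less
than $e$. So $\phi$ vanishes on $J_{e}$, and Lemma~\ref{lemma:rank}
gives $h_{\phi}(i)\geqslant\min\{i+1,e-i+1,s\}$.

The bilinear form $\lambda(uv)$ on $R_{0}\oplus\cdots\oplus R_{e}$
has rank at most $|\Sigma|$, since each point contributes a summand
of rank at most one. It vanishes on $R_{i}\times R_{j}$ for $i+j<e$.
If we order the rows as $R_{0},\ldots,R_{e}$ and the columns as
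$R_{e},\ldots,R_{0}$, its matrix is therefore block triangular, with
diagonal blocks of ranks $h_{\phi}(0),\ldots,h_{\phi}(e)$. Since
$e\geqslant 2s-2$, we get
$$
|\Sigma|\geqslant\sum_{i=0}^{e}h_{\phi}(i)\geqslant
2\sum_{i=1}^{s-1}i+s(e-2s+3)=s(e-s+2)\geqslant sm,
$$
contrary to our assumption.
\end{proof}

\begin{example}
\label{example:sharp}
Let $\Sigma\subset\mathbb{P}^{2}$ be a transversal intersection of
curves of degrees $m$ and $s$. By the Cayley--Bacharach theorem (see
\cite{EGH96}), its $ms$ points impose dependent conditions on forms
of degree $m+s-3$. So the bound in Theorem~\ref{theorem:points} is
sharp.
\end{example}

\section{Complete intersections.}
\label{section:complete-intersections}

Let $X=F\cap G\subset\mathbb{P}^{5}$ be a nodal complete
intersection, where $F$ has degree $n\geqslant 2$ and $G$ is smooth
of degree $k$. The first case of Theorem~\ref{theorem:main} reads as
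follows.

\begin{theorem}
\label{theorem:complete-intersections}
If $|\mathrm{Sing}(X)|<(n+k-2)(n-1)$, then $X$ is factorial.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:equations}, we can apply
Theorem~\ref{theorem:points} to $\mathrm{Sing}(X)$ with $m=n+k-2$ and
$s=n-1$. So the nodes impose independent conditions on forms of
degree $2n+k-6$. By adjunction, these forms restrict to sections of
$$
\mathcal{O}_{G}(2n+k-6)\cong\mathcal{O}_{G}(K_{G}+2X),
$$
and Proposition~\ref{proposition:criterion} applies with $W=G$.
\end{proof}

For $k=1$ we recover the theorem of \cite{Ch10} on hypersurfaces in
$\mathbb{P}^{4}$, which is sharp by Example~\ref{example:plane}.

\section{Double hypersurfaces.}
\label{section:double-hypersurfaces}

Let $F\subset\mathbb{P}^{4}$ be a smooth hypersurface of degree $n$,
and let $S\subset F$ be the divisor of a form $g$ of degree
$2r\geqslant 2$. Let $X\to F$ be the double cover with branch surface
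$S$. We assume that $X$, or equivalently $S$, is nodal.

\begin{theorem}
\label{theorem:double-hypersurfaces}
If $|\mathrm{Sing}(S)|<(2r+n-2)r$, then $X$ is factorial.
\end{theorem}

\begin{proof}
Let $\pi\colon W\to F$ be the total space of the line bundle
$\mathcal{O}_{F}(r)$, and let $w$ be the tautological section of
$\pi^{*}\mathcal{O}_{F}(r)$. Then $X$ is the divisor $w^{2}=g$ in
$W$, and $\pi$ maps $\mathrm{Sing}(X)$ bijectively onto
$\mathrm{Sing}(S)$. We have
$\mathcal{O}_{W}(K_{W})\cong\pi^{*}\mathcal{O}_{F}(n-5-r)$ and
$\mathcal{O}_{W}(X)\cong\pi^{*}\mathcal{O}_{F}(2r)$, so that
$$
\mathcal{O}_{W}(K_{W}+2X)\cong\pi^{*}\mathcal{O}_{F}(3r+n-5).
$$

By Lemma~\ref{lemma:equations}, we can apply
Theorem~\ref{theorem:points} to
$\mathrm{Sing}(S)\subset\mathbb{P}^{4}$ with $m=2r+n-2$ and $s=r$. So
this set imposes independent conditions on forms of degree $3r+n-5$.
Pulling these forms back to $W$, we conclude by
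Proposition~\ref{proposition:criterion}.
\end{proof}

For $n=1$ we recover the sharp bound of \cite{Ch09} for double covers
of $\mathbb{P}^{3}$. Theorem~\ref{theorem:main}, and with it
Theorem~\ref{theorem:Cheltsov}, is now proved.

\end{document}
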